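# FROZEN CORNERS IN RANDOM RHOMBUS TILINGS OF AN OCTAGON

Claude

*Autonomous unpublished manuscript*

**Summary.** We prove that, in almost every rhombus tiling of an octagon of given perimeter, all eight corners are frozen to a macroscopic depth. For octagons with prescribed sides, we prove that of two corners which are two steps apart at least one is frozen, and that all eight are frozen for an open set of shapes.

## 1. Introduction

By MacMahon's theorem, a hexagon with sides $a,b,c,a,b,c$ has

$$M(a,b,c)=\prod_{i=1}^a\prod_{j=1}^b\frac{c+i+j-1}{i+j-1}\tag{1.1}$$

rhombus tilings. Ciucu, Fulmek and Krattenthaler [3] counted the tilings of a symmetric hexagon that contain a given rhombus on its axis, and deduced an arcsine law. The question behind this is which rhombi a random tiling contains. For the hexagon, the asymptotic answer is due to Cohn, Larsen and Propp [5, Theorems 1.1 and 1.2]:

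*As the sides grow in fixed proportion, the rescaled height function converges uniformly to an explicit limit, with deviations exponentially unlikely in the square of the size. Outside the inscribed ellipse, this limit is the height function of a tiling that uses only one kind of rhombus in each corner.*

For rhombi with three edge directions, this has grown into a theory of general regions. It covers limit shapes [4, 14], local statistics [1] and, for polygons, height fluctuations [12]. The conjectured extension of the "one third" result of [3] has also been proved [16].

Much less is known for four directions. The basic region is then the *octagon* with sides $a,b,c,d,a,b,c,d$ and angles of $135^\circ$, tiled by unit squares and unit $45^\circ$ rhombi. This is a standard model of an octagonal quasicrystal. The number $M(a,b,c,d)$ of tilings has been evaluated when two sides equal 1 [10], written as a multiple sum of products of determinants [9], and computed for small sizes [13]. No product formula is known in general.

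Destainville [7] raised the existence of an arctic phenomenon beyond the hexagonal case as an open question. Frozen regions are visible in simulations and are assumed in the physics literature [17], but we know of no published proof.

Put $N=a+b+c+d$. A corner is *frozen to depth $r$* if the $r\times r$ rhombus in that corner is filled by translates of a single tile. Our results are as follows.

**Theorem 1.** *There is a $\delta>0$ with the following property. Among all rhombus tilings of all octagons with $a+b+c+d=N$, the proportion in which all eight corners are frozen to depth $\delta N$ tends to 1 as $N\to\infty$.*

In the next two statements we consider a sequence of octagons with $N\to\infty$ whose sides are all at least a fixed positive multiple of $N$. A corner *freezes* if, for some $\delta>0$, it is frozen to depth $\delta N$ with probability tending to 1. Each rhombus near such a corner then lies in almost all tilings or in almost none. Let $v$ be the corner between the sides $a,b$, and $w$ the corner between the following sides $c,d$.

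**Theorem 2.** (i) *For some $\delta>0$, with probability tending to 1, at least one of $v$ and $w$ is frozen to depth $\delta N$.*

(ii) *The corner $v$ freezes if*

$$\liminf_{x\downarrow0}\ \limsup_{N\to\infty}\ \frac1{xN^2}\log\frac{M(a+xN,\,b,\,c,\,d-xN)}{M(a,b,c,d)}\le0.\tag{1.2}$$

By symmetry, this applies to every corner and in both directions around the octagon.

**Corollary 3.** *There is an $\varepsilon>0$ such that all eight corners freeze whenever $a,c\ge N/4$ and $b,d\le\varepsilon N$.*

We expect all corners to freeze for every shape, but we do not prove this. For the regular octagon it would follow from (1.2) if that octagon maximizes the entropy at given perimeter, which we have not proved either. We also do not determine the boundaries of the frozen regions.

The main idea is to forget the directions of two families of de Bruijn lines. This leaves ordinary nonintersecting paths, and near a frozen region the information lost can be bounded. The resampling of paths beside a barrier follows Corwin and Hammond [6], and the iteration in Lemma 6 is modelled on De Giorgi's. Section 2 contains the proofs of the three results, except for the main lemma, which is proved in Section 3. Rounding to integers is ignored throughout.

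## 2. Proofs of the theorems

**Proof of Theorem 2.** There are six steps.

*Step 1. From tilings to lines and walks.* By de Bruijn duality [8, 10], a tiling is an arrangement, up to isotopy, of $N$ *lines* in a disc. They form four families $A,B,C,D$ of sizes $a,b,c,d$, whose ends lie in blocks in the cyclic order $A,B,C,D,A,B,C,D$. Lines of different families cross once, and lines of one family are disjoint. Cells correspond to vertices of the tiling and crossings to rhombi.

The corner $v$ lies between the first blocks $A,B$, and $w$ between the first blocks $C,D$. We number the lines of each family starting from $v$. A point is *beyond* a line if that line separates it from $v$. Its *distance* is the number of lines beyond which it lies. Thus $v$ is frozen to depth $r$ if and only if $A_r\cap B_r$ is beyond no $C$- or $D$-line.

We use four elementary facts.

(a) A line can be added to a family in at least one and at most $3^N$ ways, since it is determined by the sequence of families that it crosses.

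(b) If $A_i\cap B_j$ is beyond a $C$- or $D$-line, then so is every point beyond both $A_i$ and $B_j$. If $A_i\cap D_j$ is beyond a $B$- or $C$-line, then so is every point beyond $D_j$ but not beyond $A_i$. Indeed, the line has no end in the quadrant concerned. If it entered the quadrant, it would separate the apex from the boundary arc, and both are beyond it.

(c) Fix the $B$-, $C$- and $D$-lines, and orient them away from their first blocks. Label each of their crossings by the number of $A$-lines beyond which it lies. This identifies the placements of $p$ lines of family $A$ with the labellings by $0,\dots,p$ that increase weakly along every line (the generalized partitions of [8]).

Along an oriented line, the number of $B$-lines separating a point from $v$ cannot increase, and the number of $D$-lines cannot decrease. Hence the order induced on the crossings $B_i\cap D_j$ is that of a rectangular grid. A monotone labelling $g$ of some of these crossings has a smallest monotone extension $\hat g$.

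(d) If two curves cross twice, we can exchange the arcs between the crossings. Any system of curves with prescribed ends can thus be *uncrossed*, without changing its union, until two curves cross only when their ends interlace, and then once.

The $B$- and $C$-lines form a grid. The *time* of a grid cell is the number of these lines beyond which it lies, and its *height* is the number of $C$-lines among them. A *walk* is an integer sequence with increments 0 or 1.

Every $A$- or $D$-line follows a walk from height 0 at time 0 to height $c$ at time $b+c$. We write $A_i(s)$ for the height of $A_i$ at time $s$. Sorting the heights at each time gives walks $y_1\le\dots\le y_{a+d}$. They belong to the curves obtained by turning each crossing $A_i\cap D_j$ into a touching. Let $\sigma_{ij}$ be the time of this crossing, and call $i+j-1$ its *level*. The following is a variant of the path descriptions in [9, 10].

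**Lemma 4.** *Tilings correspond bijectively to pairs consisting of ordered walks $y_1\le\dots\le y_{a+d}$ and an array of times with*

$$\sigma_{i+1,j}\le\sigma_{ij}\le\sigma_{i,j+1},\qquad y_{i+j-1}(\sigma_{ij})=y_{i+j}(\sigma_{ij}).\tag{2.1}$$

*Proof.* The lines start in the order $A_1,\dots,A_a,D_1,\dots,D_d$. The line $A_i$ meets $D_1,D_2,\dots$ in turn, and $D_j$ meets $A_a,A_{a-1},\dots$. When they cross, they occupy places $i+j-1$ and $i+j$. This gives (2.1).

Conversely, draw disjoint curves along the walks and insert the crossings at the given times, in an order compatible with (2.1). Only two families are present inside a grid cell, so the picture there is determined by the way the lines enter and leave. ∎

The same description holds for the grid of any two adjacent families. Let $\operatorname{dist}(D_j)$ be the least distance of a cell beyond $D_j$. By (b),

$$\operatorname{dist}(D_j)\le r\quad\text{implies}\quad\sigma_{ij}\le r\ \text{ for all } i>r.\tag{2.2}$$

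*Step 2. Comparison with independent walks.* The number of families of $m$ ordered walks that start at 0 and end at $z_1\le\dots\le z_m$ at time $T$ is

$$W(z)=\prod_i\binom T{z_i}\prod_{i<j}r_{ij},\qquad r_{ij}=\frac{(z_j-z_i+j-i)(T+j-i)}{(z_j+j-i)(T-z_i+j-i)}.\tag{2.3}$$

This is the classical evaluation of the Gessel–Viennot determinant; see [15, Theorem 26]. Since $(j-i)/(T+j-i)\le r_{ij}\le1$, we have

$$W(z)\ge\binom{T+m}m^{-m}\prod_i\binom T{z_i}.\tag{2.4}$$

Ordered families form a distributive lattice. By the FKG inequality, removing an upper bound on the walks can only raise the probability of an increasing event. We call this *monotonicity*. It applies equally to plane partitions.

**Lemma 5.** *Let $k\le T$ and $E=k\sqrt{kT}\log(2T/k)$. For $1\le i\le k$, let $\mathcal W_i$ be the set of walks on a given subinterval of $[0,T]$ that have given end values and lie weakly below a given walk $z$.*

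(i) *The tuples in $\prod\mathcal W_i$ have at least $e^{-O(E)}\prod|\mathcal W_i|$ different superpositions, that is, multisets of steps.*

(ii) *Let $R$ be the part of the grid between times 0 and $T$ below a curve following $z$. Fix the tiling outside $R$, and suppose that the two other families meet $R$ in $k$ arcs. Then the conditional law of the walks of these arcs is at most $e^{O(E)}$ times the law of independent uniform elements of the corresponding sets $\mathcal W_i$.*

*Proof.* Put $U=\lceil\sqrt{kT}\rceil$. For $0\le u<U$, *lowering* a walk $y$ by $u$ means replacing it with $\max(y-u,h)$, where $h$ is the lowest walk with the same end values. This preserves $\mathcal W_i$. The result equals $y-u$, except on an initial and a final interval. On these intervals, $y$ is determined by the times of its first $u+1$ up-steps and its last $u+1$ level steps.

Given a tuple, choose independent uniform offsets $u_i$. The expected number of coincidences $y_i(s)-u_i=y_j(s)-u_j$ with $i\ne j$ is at most $k^2T/U$. Fix offsets that achieve this bound, and lower the walks.

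The tuple can be recovered, step by step in time, from the new superposition, the offsets, the step times just mentioned, and one bit for each coincidence. Indeed, a walk outside its two exceptional intervals has its next step determined by the superposition, unless it shares its position with another such walk. The extra data take $e^{O(E)}$ values. This proves (i).

By (d), every superposition occurs in a tiling with the given exterior. On the other hand, a tuple of walks comes from at most $\binom{T+k}k^k=e^{O(E)}$ tilings, because only the crossing times remain to be chosen. This proves (ii). ∎

*Step 3. Two local criteria.* Let $Q_r$ be the set of points beyond neither $A_r$ nor $B_r$. A $C$- or $D$-line meets $Q_r$ exactly when $A_r\cap B_r$ is beyond it. The next two lemmas hold uniformly in the octagon.

**Lemma 6.** *There is an $\varepsilon_0>0$ such that the following event has probability tending to 0 as $r\to\infty$: at most $\varepsilon_0r$ lines of $C$ and $D$ meet $Q_r$, but $v$ is not frozen to depth $r/5$.*

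*Proof.* We use the grid of $A$ and $B$. The *depth* of a grid cell is the number of grid lines beyond which it lies. Put

$$\rho_l=(\tfrac12+2^{-l-2})r,\qquad k_l=\varepsilon_0\,2^{-8l}r.$$

Suppose that $k_l\ge1$ and that at most $k=\lfloor k_l\rfloor$ sorted walks reach a depth less than $\rho_l$. On the event in question this holds for $l=0$.

Let $R$ be the part of $Q_r$ on the $v$-side of the $(k+1)$-st sorted curve, with the crossings of level $k$ left outside. (If there is no such curve, let $R=Q_r$.) Changes inside $R$ do not affect this description. The region contains at most $2k$ arcs, and its barrier has depth at least $\rho_l$.

For a single uniform walk, each excursion to depths less than $\rho_l$ is, given its ends, a uniform Dyck path of length at most $2r$. By the reflection principle, the probability of reaching a depth less than $\rho_{l+1}$ is at most

$$O(r^3)\,e^{-(\rho_l-\rho_{l+1})^2/2r}\le\exp(-4^{-l-4}r).$$

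Here we used $4^{-l}\ge r^{-1/4}$.

If $j=\lfloor k_{l+1}\rfloor+1$ sorted walks reach such a depth, then so do $j$ arcs. By Lemma 5, this has probability at most

$$4^k\exp\Bigl(O\bigl(k\sqrt{kr}\log(2r/k)\bigr)-j\,4^{-l-4}r\Bigr).$$

For small $\varepsilon_0$ and large $r$, this is at most $e^{-\sqrt r}$. After $O(\log r)$ repetitions, no walk reaches a depth less than $r/2$. ∎

**Lemma 7.** *For each $\Lambda$ there are $\theta,\delta>0$ such that the following event has probability tending to 0 as $r\to\infty$: at most $\Lambda r$ lines of $C$ and at most $\theta r$ lines of $D$ meet $Q_r$, but $v$ is not frozen to depth $\delta r$.*

*Proof.* Fix the tiling outside $Q_r$, and let $h\le\Lambda r$ lines of $C$ meet $Q_r$. Let $\pi_{ij}$ be the number of $C$-lines beyond which $A_i\cap B_j$ lies. The walks of the $C$-lines correspond to increasing arrays $\pi$ in an $(r-1)\times(r-1)\times h$ box, subject to upper bounds.

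Each array comes from at most $3^{\theta(\Lambda+2)r^2}$ tilings. There are at least as many tilings as arrays, as we see by fixing the $D$-walks and uncrossing.

If $\pi_{ss}\ge k$, then the Young diagrams $\{\pi<1\},\dots,\{\pi<k\}$ avoid $(s,s)$, and each has at most $\binom{r+s}s^2$ possibilities. By monotonicity and (1.1), this event therefore has probability at most

$$3^{\theta(\Lambda+2)r^2}\binom{r+s}s^{2k}\frac{M(r-1,r-1,h-k)}{M(r-1,r-1,h)}\le3^{\theta(\Lambda+2)r^2}\left(\binom{r+s}s^2e^{-\frac{(r-1)^2}{(\Lambda+2)r}}\right)^k.$$

Take $s$ to be a small multiple of $r$, put $k=\varepsilon_0s/2$, and then choose $\theta$ small. Now apply Lemma 6 to $Q_s$. ∎

*Step 4. Typical sequences.* Call a sequence of sets of tilings *rare* if its probability tends to 0. The sets shown to be rare in this paper depend on finitely many parameters, with sizes measured in units of $N$. The estimates leave room to take these parameters rational, so countably many rare sets suffice.

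If a conclusion of Theorem 2 failed, a diagonal argument would give a sequence of tilings that eventually avoids each of these sets, and in which the corners concerned are frozen only to depth $o(N)$. We fix such a *typical* sequence.

From now on a *length* is a fixed positive multiple of $N$, and it is *small* if that multiple is small. Assertions are meant for large $N$. After passing to a subsequence, all counts that occur converge when divided by $N$. We call a corner *frozen* if it is frozen to some length.

Define the *edge* by

$$e(s)=N\inf_q\lim y_q(s)/N,$$

where $q$ runs over all lengths. Walks are Lipschitz, so $y_q/N$ is uniformly close to $e/N$ for small $q$. We say that $D$ *reaches* $v$ if for every length $r$ there is a length $j$ with $\operatorname{dist}(D_j)\le r$.

**Lemma 8.** *If $D$ does not reach $v$, then $v$ is frozen.*

*Proof.* Choose a length $r$ with $\operatorname{dist}(D_j)>2r$ for all lengths $j$. We first consider arbitrary tilings with $\operatorname{dist}(D_1)>r$, and apply Lemma 4 to the grid of $C$ and $D$. The time $s_{ij}$ of $A_i\cap B_j$ increases with $i$ and $j$. For a small $\varepsilon$, put

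$$h=r/2,\qquad t_0=\varepsilon N,\qquad t_{l+1}=t_l^2/N,\qquad p=t_{\lceil1/\varepsilon\rceil}.$$

Suppose that $s_{pp}>h$. Some pair $t=t_l$, $t'=t_{l+1}\ge p$ satisfies $s_{tt}-s_{t't'}\le\varepsilon N$.

Let $i,j\le t$, and consider a point between the two sorted curves that meet at $A_i\cap B_j$. The numbers of $A$- and $B$-lines beyond which it lies differ by $|i-j|$. If its time is at most $h$, then by (b) one of these numbers is less than $p$. Its distance is thus at most $3t+h<r$, so it is beyond no $D$-line. The two walks therefore coincide on $[0,h]$.

Fix all walks and all entries $s_{ij}$ outside the first $t\times t$ block. The number of blocks with the above properties is at most

$$(N+1)\binom{\varepsilon N+t}t^t\binom{N+t}t^{2t'}.$$

We also obtain a valid tiling by putting $s_{ij}=0$ in the block when $\min(i,j)\le t'$, and filling the rest of the block with any increasing array bounded by $h$. There are at least $(h/2t)^{(t-t')^2}$ such arrays. The ratio of the two counts is at most

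$$(N+1)(4e\varepsilon N/h)^{t^2}(2eN/t)^{4tt'}.$$

For small $\varepsilon$ this is exponentially small in $N^2$, since $t'/t=t/N\le\varepsilon$.

Now delete $D_1,\dots,D_j$ from the typical tiling, where $j$ is a very small length. The result satisfies $\operatorname{dist}(D_1)>r$. By (a), the deletion changes our probability bound by at most $3^{jN}$. Hence, in the typical tiling, $A_p\cap B_p$ has distance at most $2p+h+j<r$. Only $o(N)$ lines of $D$ can then meet $Q_p$, and Lemma 7 applies. ∎

The hardest part of the argument is the following lemma. It says that $v$ is frozen if the lines along the edge include enough $A$-lines.

**Lemma 9.** *Let $T_0\le b+c$ be a length with $e(T_0)<T_0$. Let $\nu(m)$ be the number of $D$-lines that $A_m$ crosses up to time $T_0$. Suppose that, as the length $m$ becomes small, $\nu(m)/m$ either stays bounded or has lower limit 0. Then $v$ is frozen.*

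*Step 5. Proof of part* (i). Suppose first that $e(c)<c$, and take $T_0=c$. If $\nu(m)/m$ is bounded, then $v$ is frozen.

Otherwise, for each $\Lambda$ there are arbitrarily small $m$ with $\nu(m)\ge\Lambda m$. Then $D_{\Lambda m}$ crosses fewer than $m$ lines of $A$ after time $c$. Now view the tiling from $w$. This reverses time and exchanges $A$ with $D$ and $B$ with $C$. At the reversed time $b$, the edge has height $b-c+e(c)<b$. Lemma 9, applied at a slightly smaller reversed time, shows that $w$ is frozen.

Suppose next that $e(c)=c$. Then $y_q(c)=c-o(N)$ for every length $q$, which leaves only $e^{o(N^2)}$ possibilities for the walks. By Lemma 4, every monotone array $\sigma$ occurs when all walks coincide. These arrays are the tilings of the hexagon with sides $a,d,b+c$.

Hence the array of our typical tiling has the limit shape of Cohn, Larsen and Propp. That shape is frozen in the corner corresponding to $v$, so there is a length $r$ with $\sigma_{r+1,j}>r$ for all lengths $j$. By (2.2), $D$ does not reach $v$, and Lemma 8 applies.

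*Step 6. Proof of part* (ii). Assume that $v$ is not frozen. Then $D$ reaches $v$, and $w$ is frozen to some length $\rho$. We show that replacing a few $D$-lines by $A$-lines increases the number of tilings too much.

Let $\varepsilon$ be small, and let $\varepsilon'$ denote quantities that tend to 0 with $\varepsilon$. Choose a length $r\le\varepsilon N$ with $y_{2r}\le e+\varepsilon N/2$. By (1.2), there is a length $k\le\min(r,\rho/2)$ with

$$\operatorname{dist}(D_k)\le r,\qquad M(a+k,b,c,d-k)\le e^{\varepsilon kN}M(a,b,c,d).$$

Put $q=\varepsilon k$, and delete $A_1,\dots,A_q$ and $D_1,\dots,D_k$. Let $y'$ be the lowest walk of the resulting tiling $\mathcal T'$, so that $y'\ge y_q$. Let $Z$ be the number of walks below $y'$ with the same ends.

We first count the ways to undo the deletion. By (2.2), from time $r$ on, each deleted $D$-line is among the first $2r$ curves. Its walk therefore lies below $y'+\varepsilon N$. Lowering by $\varepsilon N$ shows that there are at most $Ze^{\varepsilon'N}$ such walks. All but $r$ of its crossings with $A$-lines have time at most $r$, so its crossing times have at most $\binom{N+r}r^2$ possibilities. The deleted $A$-lines have at most $3^{qN}$ possibilities. Thus $\mathcal T'$ has at most $(Ze^{\varepsilon'N})^k$ preimages.

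Next we add $k$ lines of family $A$ to $\mathcal T'$. In the order of (c), two sets of crossings form disjoint order ideals with label 0:

- the crossings of $B$ and $C$ below $y'$;
- the $\rho\times(\rho-k)$ crossings of $C$ and $D$ in the frozen corner $w$.

Label both monotonically by $0,\dots,k$, and add $k$ to all other labels. By Lemma 5(i) and (1.1), this produces at least

$$(Ze^{-\varepsilon'N})^kM(\rho,\rho-k,k)\ge(Ze^{-\varepsilon'N+\rho/5})^k$$

tilings, each of which determines $\mathcal T'$. By (a), the new octagon has at most $M(a+k,b,c,d-k)$ tilings.

The tilings with the assumed properties therefore have probability at most $e^{k(\varepsilon'N-\rho/5)}$. For small $\varepsilon$ they form a rare set, a contradiction. ∎

**Proof of Theorem 1.** Let $M_N$ be the largest value of $M(a,b,c,d)$ with $a+b+c+d=N$. The octagons with fewer than $M_N/N^4$ tilings contribute a vanishing proportion. List all the others in one sequence. They satisfy (1.2) at every corner, so it suffices to show that their sides are at least a positive multiple of $N$.

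Otherwise, (a) would give $M_N\le e^{o(N^2)}M(N/3,N/3,N/3)$ along a subsequence, because (1.1) increases when two sides are made more nearly equal. Let $k$ be a small length, and put $s=(N-k)/3$. Since $\log M(s,s,s)\sim(\frac92\log3-6\log2)s^2$, we would have

$$M_N\le e^{0.53ks}M(s,s,s).$$

In the regular hexagon of side $s$, a tangent to the inscribed circle cuts off each corner in a triangle with legs $(2-\sqrt3)s>0.26s$. By the theorem of Cohn, Larsen and Propp, almost every tiling has two consecutive frozen corner triangles with legs $0.26s$, after $o(N)$ lines have been deleted.

Each triangle is a staircase with $4^{0.26s-o(N)}$ subdiagrams. Add $k$ lines of the missing family by labelling these two ideals, as in Step 6. Since $0.52\log4>0.72$, Lemma 5(i) and (a) give $M_N\ge e^{0.7ks}M(s,s,s)$. This is a contradiction. ∎

**Proof of Corollary 3.** By symmetry it suffices to verify (1.2). Fix the $A$-, $B$- and $C$-lines, and let $Z_p$ count the placements of $p$ lines of family $D$. By (c), this is an order polynomial. Brenti's theorem [2, Theorem 7.6.5] says that $Z_p^2\ge Z_{p-1}Z_{p+1}$.

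Put $G=\binom{a+c}a\ge2^{N/4}$. Prescribing the labels on the crossings of $A$ and $C$, and using (2.4), gives

$$Z_{2d}\ge M(a,c,2d)\ge(Ge^{-\varepsilon'N})^{2d}.$$

Counting sequences of crossed families gives $Z_d\le(Ge^{\varepsilon'N})^d$. Hence

$$Z_d/Z_{d-k}\ge(Z_{2d}/Z_d)^{k/d}\ge(Ge^{-3\varepsilon'N})^k.$$

A new $A$-line has at most $\binom Nb\binom Nd\le e^{\varepsilon'N}$ placements. Thus $M(a+k,b,c,d-k)\le M(a,b,c,d)$ for small $\varepsilon$. ∎

## 3. Proof of Lemma 9

We proceed in five steps. The first shows that the leading $A$-lines are almost convex. The second settles the case in which few $D$-lines come near $v$. In the remaining case, the third step removes all crossings from the lowest walks, so that these can be resampled freely. The last two steps then show that the edge can leave $v$ neither with positive slope nor with slope zero.

*Step 1. The leading $A$-lines are almost convex.* We claim that for each $L$ there is a $K_0$ with the following property. If $\nu(2m)\le Lm$, $K\ge K_0$ and $Km\le T_1\le T_0$, then

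$$\frac{A_m(Km)}{Km}\le\frac{A_{2m}(T_1)}{T_1}+K^{-1/11}.\tag{3.1}$$

Let $m\le m'\le2m$, $T=K'm\le T_0$, $T/2\le s\le T$ and $x=K'^{-1/10}$. The region below $A_{m'}$ up to time $T$ contains at most $(L+2)m$ arcs. If

$$A_{m'-xm}(s)>\frac sT\,A_{m'}(T)+xT,$$

then $xm$ lines exceed their chords by $xT$ at time $s$. For a single walk, this has probability at most $e^{-2x^2T}$, by monotonicity and Hoeffding's inequality for sampling without replacement [11]. Lemma 5 bounds the probability of the whole event by

$$4^m\exp\Bigl(mT\bigl(O(K'^{-1/2}\log K')-2K'^{-3/10}\bigr)\Bigr).$$

The event is therefore rare for large $K'$.

Now descend from $T_1$ to $Km$ by halving the time, with a shorter final step if necessary. The index decreases by $O(K^{-1/10})m$ in total, and the slope increases by $O(K^{-1/10})$. This proves (3.1).

*Step 2. Reduction to the case in which many $D$-lines pass near $v$.* Fix $\alpha_0$ with $e(T_0)/T_0<\alpha_0<1$. If $m$ is small and $\nu(2m)\le Lm$, then

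$$A_{2m}(T_0)\le y_{(L+2)m}(T_0)\le\alpha_0T_0.$$

By (3.1), there is a $\Lambda=\Lambda(L,\alpha_0)$ such that $A_m$ crosses $B_m$ before time $\Lambda m$. Thus $Q_m$ is met by at most $\Lambda m$ lines of $C$ and at most $\nu(m)$ lines of $D$.

If $\nu(m)/m$ has lower limit 0, we take $L=1$, and Lemma 7 shows that $v$ is frozen.

We may therefore assume that $\nu(2m)\le Lm$ for all small $m$. Then $A_m\cap B_m$ has distance at most $(\Lambda+L+1)m$. Let $\theta$ be as in Lemma 7. If $\operatorname{dist}(D_{\theta m})>(\Lambda+L+2)m$ for some small $m$, that lemma applies again. Otherwise, by (2.2), there is a $\kappa\ge1$ such that, for all small $m$,

$$\sigma_{ij}\le\kappa m\qquad(i>\kappa m,\ j\le m).\tag{3.2}$$

We show that this last case is impossible. Put

$$\alpha=\inf_{0<s\le T_0}e(s)/s<1.$$

Choose $T_1$ in (3.1) so that the infimum is almost attained. For every $K\ge K_0$, and all $m$ small in terms of $K$, we obtain

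$$y_m(Km)\le A_m(Km)\le(\alpha+2K^{-1/11})Km.\tag{3.3}$$

From now on, implied constants depend only on $L$, $\kappa$ and $\alpha$.

*Step 3. Removing the crossings from the lowest walks.* Let $K>2\kappa$, and put

$$T=Km,\qquad s_0=\kappa m,\qquad\ell=(\kappa+1)m,\qquad y_*=y_\ell(s_0).$$

We transform any tiling that satisfies (3.2). For $i\le\ell$, replace $y_i$ with

$$y_i'(s)=\max\bigl\{y_i(s),\ \min\{y_\ell(s),\,y_*,\,y_i(T)\}\bigr\}.$$

The new walks are ordered. The walk $y_\ell$ is unchanged, and no walk changes after time $T$.

For $\eta<y_*$, let $\tau(\eta)<s_0$ be the last time at which $y_\ell$ has height $\eta$. Consider a crossing $A_i\cap D_j$ of time $\sigma\le T$ and height $\eta$.

- If $\eta<y_*$, change its time to $\min(\sigma,\tau(\eta))$.
- If $\eta\ge y_*$ and $j\le m$, change its time to $\min(\sigma,s_0)$.

All other times are kept.

We check (2.1). Times and heights are both monotone along the array, and each rule takes a minimum with a monotone function on an order ideal. (The second rule may be applied to all crossings with $j\le m$ and $\sigma\le T$.) So the array stays monotone.

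No crossing of level at least $\ell$ moves. For the first rule this is because $y_\ell(\sigma)\le\eta$, and for the second it follows from (3.2).

For a crossing of lower level and time at most $T$, both of its walks have height at least $\eta$ at time $T$. If $\eta<y_*$, both new walks therefore agree with $y_\ell$ up to time $\tau(\eta)$. If $\eta\ge y_*$, both pass through $(s_0,y_*)$ and are unchanged at time $\sigma$. Thus the result is a tiling.

In this tiling, no crossing of level at most $m$ has its time in $(s_0,T]$. Call the walks with $i\le m$ and $y_i(T)\ge y_*$ *free*. By Lemma 4, they can be replaced on $[s_0,T]$ by any ordered family that starts at $(s_0,y_*)$, has the same end values, and lies below $y'_{m+1}$.

To undo the transformation, it suffices to know:

- the times in $[0,T]$ of the first $s_0$ up-steps of each of $y_1,\dots,y_\ell$;
- the times up to $T$ of the crossings of level less than $\ell$.

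Each such level has at most $\ell$ crossings, so these data take $K^{O(m^2)}$ values.

We use the transformation as follows. Suppose it is at most $F$-to-one on a set of tilings, and the free walks of every image lie in an increasing event. By monotonicity, the set has probability at most $F$ times the largest probability of that event for a uniform ordered family with the admissible end values and no barrier.

*Step 4. The slope $\alpha$ is not positive.* Suppose that $\alpha>0$. Let $\theta$ be small, and choose large numbers $K_1<\dots<K_n$ with $K_h=K_{h+1}^\theta$ and $n>(\kappa+1)^2/\theta$. Let $m$ be small in terms of all of them.

For one of these numbers $K$, at most $\theta m^2$ crossings of level less than $\ell$ have their time in $(K^\theta m,Km]$. Put $q=m/K$. By the definition of $\alpha$,

$$y_q(s)\ge\alpha s-m\qquad(0\le s\le T).$$

All walks of index at least $q$ thus reach height $s_0$ in time $O(m)$. The others have at most $2^{qT}=2^{m^2}$ possibilities on $[0,T]$. So on these tilings the multiplicity of the transformation is only

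$$F\le e^{O(m^2)}K^{O(\theta m^2)}.\tag{3.4}$$

Move the origin to $(s_0,y_*)$, and put $T'=T-s_0$. The walks of indices $q,\dots,m$ are free and stay above the line

$$g(s)=\alpha s-(\kappa+1)m.$$

By (3.3), their end values $z$ are $\alpha T'+O(K^{-1/11}T)$. Discarding the free walks of smaller index costs a factor of at most $2^{m^2}$. It remains to bound the proportion $p$ of ordered families with end values $z$ that stay above $g$.

We do this by adding $k=\varepsilon m$ walks below $g$, where $\varepsilon<1$. We claim that there are end values $z'_i=\alpha T'-O(\sqrt{mT})$ for which at least

$$e^{-O(m^2)}K^{-O(k^2)}\prod_{i=1}^k\binom{T'}{z'_i}\tag{3.5}$$

ordered families stay weakly below $\max(0,g)$.

To see this, take independent walks whose steps equal 1 with probability $\alpha$. Let $s_1$ be a sufficiently large constant multiple of $m$. For $s\ge s_1$, consider the disjoint tubes

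$$g(s)-i\sqrt{s/k}<y<g(s)-(i-1)\sqrt{s/k},\qquad1\le i\le k.$$

With probability $e^{-O(m)}$, a walk stays at 0 as long as possible and then climbs to the centre of its tube at time $s_1$.

Between times $s$ and $s+s/k$, a tube moves by at most half its width relative to the drift. The standard deviation of the walk is comparable to that width. By the invariance principle, a walk that starts in the middle third stays in the tube and ends in the middle third with probability bounded away from 0.

There are $O(k\log K)$ such intervals. All $k$ walks therefore stay in their tubes with probability at least $e^{-O(km)}K^{-O(k^2)}$. Choosing the most likely of the at most $(T+1)^k$ vectors of end values gives (3.5).

Any family counted in (3.5) can be combined with any family above $g$. Hence $W(z',z)$ is at least $pW(z)$ times (3.5). On the other hand, each factor $r_{ij}$ in (2.3) that joins a new walk to an old one is $O(K^{-1/11})$. There are at least $km/2$ such factors, so

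$$W(z',z)\le W(z)\,e^{O(m^2)}K^{-km/22}\prod_i\binom{T'}{z'_i}.$$

Consequently,

$$p\le e^{O(m^2)}K^{O(k^2)-km/22}.$$

Choose first $\varepsilon$ small, then $\theta$ small, and then $K_1$ large. Together with (3.4), this shows that our tilings lie in a rare set, a contradiction.

*Step 5. The slope $\alpha$ is not zero.* Suppose that $\alpha=0$. We first show that there is a constant $L'$ such that, for large $K$ and all sufficiently small $m$,

$$y_{m/2}(K^{1/22}m)\le(\kappa+L')m.\tag{3.6}$$

Otherwise the walks of indices $m/2,\dots,m$ are free. By (3.3), each has at most $2K^{10/11}m$ up-steps in $[s_0,T]$, and at least $L'm$ of these occur by time $K^{1/22}m$. For a single uniform walk, this has probability at most $(O(K^{-1/22}))^{L'm}$. Step 3 and (2.4) bound the total probability by $K^{O(m^2)-L'm^2/50}$. This proves (3.6) for large $L'$.

Recall that $A_m\le y_{(L+1)m}$ up to time $T_0$. Hence there is a constant $L''$ such that, for every $K$ and all sufficiently small $m$, each of $A_1,\dots,A_m$ crosses at most $L''m$ lines of $C$ and $D$ before it crosses $B_{Km+1}$.

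As in Step 4, we can choose a large $K$ for which at most $\theta m^2$ of these crossings lie beyond $B_{K^\theta m}$. Given the other families, the pieces of $A_1,\dots,A_m$ before $B_{Km+1}$ then have at most

$$e^{O(m^2)}K^{O(\theta m^2)}\tag{3.7}$$

possibilities.

Let $\pi$ be the labelling of (c). By (3.2), applied with $m/2\kappa$ in place of $m$, the crossings

$$B_i\cap D_j,\qquad m<i\le Km,\quad j\le m/2\kappa,$$

have labels at most $m/2$. Let $f$ be any monotone labelling of these crossings with values in $[m/2,m]$. By (1.1), there are at least $(K-1)^{m^2/4\kappa}$ choices.

The labelling $\max(\pi,\hat f)$ defines a tiling of the same octagon, from which $f$ can be read off. It differs from $\pi$ only in labels at most $m$, and only at crossings not beyond $B_{Km}$. It therefore determines the old tiling up to the pieces counted in (3.7).

Our tilings thus lie in a set of probability at most

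$$e^{O(m^2)}K^{O(\theta m^2)-m^2/4\kappa}.$$

For small $\theta$ and large $K$ this set is rare. This contradiction excludes (3.2) and completes the proof of Lemma 9. ∎
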